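\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\Cantor}{2^\omega}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\concat}{{}^\frown}
\let\term\textbf
\let\phi\varphi
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{A Baire class 1 realization of Turing equivalence}}
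\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every countable Borel equivalence relation comes from a continuous group action once the topology is changed, and one can ask how large the change has to be. Frisch, Kechris, Shinko and Vidny\'anszky showed that there is a Baire class 2 isomorphism from Turing equivalence to the orbit equivalence relation of a continuous action on Baire space, and asked whether Baire class 1 is possible. We prove that it is. The isomorphism has a continuous inverse and the group has two generators. In particular, the Turing degrees are the orbits of a countable group of Baire class 1 permutations of Cantor space. We obtain this by enlarging each $\Pi^0_1$ class by a sequence of computable copies of Cantor space, in such a way that the topology generated by the enlarged classes is homogeneous via degree-preserving maps.
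\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Feldman and Moore~\cite{fm}, every countable Borel equivalence relation is the orbit equivalence relation of a Borel action of a countable group, and the action can be made continuous by refining the topology. This applies to Turing equivalence, although no group appears in its definition. The maps which do appear in the definition are partial, and they cannot be replaced by a countable group of homeomorphisms of Cantor space because Turing equivalence is not $F_\sigma$.

In their study of topological realizations of equivalence relations, Frisch, Kechris, Shinko and Vidny\'anszky~\cite{fksv} investigated how complicated it is to convert Turing equivalence into a continuous action. Roughly, they showed that two Turing jumps are enough and that zero are not. They left open whether one jump is enough.

In this paper, we will show that it is. The main difficulty is that the topology naturally associated with the Turing jump makes the reals in a single degree look different from each other, so that it has too few degree-preserving homeomorphisms. We will construct a coarser topology which does not have this defect and which still detects enough about where Turing reductions converge.

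The remainder of this introduction states the problem and our results precisely, describes earlier work, and collects the background that the proof uses.

\subsection{Statement of the problem}

If $E$ and $E'$ are equivalence relations on $X$ and $X'$, then an \term{isomorphism} from $E$ to $E'$ is a bijection $F\colon X \to X'$ such that $x \mathrel{E} y \iff F(x) \mathrel{E'} F(y)$. A function between Polish spaces is of \term{Baire class 1} if the preimage of every open set is $F_\sigma$. For functions defined on $\Cantor$, this is the same as being a pointwise limit of continuous functions.

\begin{problem*}[Frisch, Kechris, Shinko and Vidny\'anszky {\cite[Section 3.4]{fksv}}]
Does Turing equivalence admit a Baire class 1 isomorphism to the orbit equivalence relation of a continuous action of a countable group on $\Baire$?
\end{problem*}

Our main theorem is the following. Throughout the paper, $\Pi^0_1$ classes are lightface, so there are only countably many of them.

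\begin{theorem}
\label{thm:main}
There is a topology $\tau$ on $\Cantor$ with the following properties.
\begin{enumerate}[(1)]
\item $\tau$ is generated by the usual topology together with countably many closed sets, and every $\tau$-open set is a union of $\Pi^0_1$ classes.
\item $(\Cantor, \tau)$ is homeomorphic to $\Baire$.
\item There are two $\tau$-homeomorphisms of $\Cantor$ which generate a group whose orbits are exactly the Turing degrees.
\end{enumerate}
\end{theorem}

This gives a positive solution to the problem.

\begin{corollary}
\label{cor:iso}
There is a Baire class 1 isomorphism $F\colon \Cantor \to \Baire$ from Turing equivalence to the orbit equivalence relation of a continuous action of the free group on two generators. Moreover, $F^{-1}$ is continuous.
\end{corollary}

\begin{proof}
Let $F$ be a homeomorphism from $(\Cantor,\tau)$ to $\Baire$ and use it to transport the action. By (1), every $\tau$-open set is $F_\sigma$ and every open set is $\tau$-open.
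\end{proof}

For the same reason, every $\tau$-homeomorphism is of Baire class 1 as a function on Cantor space. So we also get the Feldman--Moore theorem for Turing equivalence with the lowest possible Baire class.

\begin{corollary}
The Turing degrees are the orbits of a group of permutations of $\Cantor$ which has two generators and all of whose elements are of Baire class 1.
\end{corollary}

In section~\ref{sec:gen} we will see that the same topology works for truth-table and weak truth-table equivalence and that, relative to a fixed oracle, $F(x)$ has the same degree as $x'$ on a cone.

\subsection{Prior work}

The closest earlier results are the two bounds mentioned above. Neither is used in our proof.

\begin{theorem}[{\cite[Section 3.4]{fksv}}]
There is a Baire class 2 isomorphism from Turing equivalence to the orbit equivalence relation of a continuous action of a countable group on $\Baire$.
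\end{theorem}

\begin{theorem}[{\cite[Proposition 3.4.13]{fksv}}]
\label{thm:lower}
No Borel isomorphism $F$ from Turing equivalence to the orbit equivalence relation of a continuous action of a countable group on $\Baire$ satisfies $F(x) \leq_T x$ on a cone.
\end{theorem}

Steifer~\cite{steifer} has recently proved that Turing equivalence is not a universal countable Borel equivalence relation. Thus it is not Borel isomorphic to the orbit equivalence relation of any of the familiar universal actions.

Our proof adapts several known techniques. The extension of homeomorphisms from nowhere dense sets in section~\ref{sec:extend} is the method of Knaster and Reichbach~\cite{kr}. Passing to a computable perfect tree on which a functional is either total or nowhere total goes back to Miller and Martin~\cite{mm}. The towers of section~\ref{sec:towers} are modeled on the Kakutani--Rokhlin partitions of Cantor dynamics~\cite{hps}, and comparing clopen sets by counting points in towers is a technique of Glasner and Weiss~\cite{gw}. It is also to be expected that towers appear, since Sullivan, Weiss and Wright~\cite{sww} showed that a continuous action of a countable group is hyperfinite on a comeager set.

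\subsection{Technical preliminaries}
\label{sec:prelim}

\subsubsection*{Witness maps and the jump topology}

Let $\Phi_0, \Phi_1, \ldots$ list the Turing functionals, viewed as partial functions on $\Cantor$. For $i, j \in \omega$, let
\[
D_{i,j} = \{x \in \Cantor \mid \Phi_i(x) \text{ is total and } \Phi_j(\Phi_i(x)) = x\}.
\]
This is a $\Pi^0_2$ set and $\Phi_i$ maps it bijectively onto $D_{j,i}$. We call these bijections \term{witness maps} and fix a list $h_0, h_1, \ldots$ of them. The inverse of a witness map is a witness map, and Turing equivalence is the union of their graphs.

The \term{jump topology}, denoted by $\sigma$, is the topology on $\Cantor$ which has the $\Pi^0_1$ classes as a base. Every $\Sigma^0_1$ set is $\sigma$-clopen, so every $\Pi^0_2$ set is $\sigma$-closed. The preimage of a $\Pi^0_1$ class under $h_n$ is the intersection of $\dom(h_n)$ with a $\Pi^0_1$ class. Hence every witness map is a $\sigma$-homeomorphism between two $\sigma$-closed sets.

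\subsubsection*{Embeddings and copies}

An \term{embedding} is a total computable injection $e\colon \Cantor \to \Cantor$, and a \term{copy} is the range of an embedding. By compactness, images and preimages of $\Pi^0_1$ classes under an embedding are $\Pi^0_1$ classes. In particular, every copy is a $\Pi^0_1$ class.

Compactness also shows that an embedding $e$ can be inverted computably on its range (see, for example, \cite[Lemma 2.1]{ls}). Indeed, given $n$ we can search for an $m$ such that the first $m$ bits of $e(x)$ determine the first $n$ bits of $x$. It follows that $e(x) \equiv_{tt} x$ for all $x$. It also follows that if $f$ is an embedding with $\ran(f) \subseteq \ran(e)$, then $e^{-1}f$ is an embedding.

For each $n \geq 1$, Cantor space can be partitioned into $n$ copies, namely cylinders. It can also be partitioned into infinitely many copies: the copy $\{x \oplus 0^\omega \mid x \in \Cantor\}$ is closed but not open, so its complement is a disjoint union of infinitely many cylinders.

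\subsubsection*{Polish spaces}

We will use the following standard facts.
\begin{itemize}
\item The topology generated by a Polish topology and countably many of its closed sets is Polish \cite[13.2 and 13.3]{kechris}.
\item A nonempty zero-dimensional Polish space in which all compact sets have empty interior is homeomorphic to $\Baire$. This is the Alexandrov--Urysohn theorem \cite[7.7]{kechris}.
\item There is a continuous retraction of $\Baire$ onto each of its nonempty closed subsets \cite[2.8]{kechris}. Also, any two disjoint closed subsets of $\Baire$ can be separated by a clopen set.
\end{itemize}

\subsection{Notation and conventions}

\begin{itemize}
\item For a finite binary string $u$, the cylinder $[u]$ is the set of reals which extend $u$.
\item Composition of functions is written as juxtaposition. If $E$ is a set of embeddings and $f$ is an embedding, then $Ef = \{ef \mid e \in E\}$.
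\item If $\sim$ is an equivalence relation, then a partial function $\phi$ is \term{$\sim$-preserving} if $\phi(x) \sim x$ for all $x \in \dom(\phi)$. When $\sim$ is Turing equivalence, we say \term{degree-preserving}.
\item The \term{density} of a set $A$ in a nonempty finite set $Z$ is $|A \cap Z|/|Z|$.
\item A statement holds \term{on a cone} if there is a real $a$ such that it holds for all $x \geq_T a$.
\end{itemize}

\section{How to Turn Partial Maps into a Group Action}
\label{sec:strategy}

This section gives a criterion for an equivalence relation on Baire space to come from a continuous action. It also contains the computability-theoretic lemma which will allow us to meet the criterion.

\subsection{The basic strategy}

Since witness maps are $\sigma$-homeomorphisms between $\sigma$-closed sets, it is tempting to take $\tau = \sigma$ and extend them to the whole space. Let us see why this fails.

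Suppose $x$ is weakly 1-generic. Then every $\Pi^0_1$ class containing $x$ contains a cylinder, so $x$ is in the $\sigma$-closure of the computable reals. On the other hand, a member of a $\Pi^0_1$ class with no computable elements is not in this closure. Every degree above $0'$ contains reals of both kinds (see~\cite{kurtz} for the first kind and section~\ref{sec:degree} for the second). A degree-preserving $\sigma$-homeomorphism cannot send a real of one kind to a real of the other.

So we need a topology in which all neighborhoods look alike as far as Turing degrees are concerned. The next proposition says that once this has been achieved, the partial maps do extend, provided their domains and ranges are both clopen or both nowhere dense.

\begin{proposition}
\label{prop:criterion}
Let $\sim$ be an equivalence relation on a space $Y$ which is homeomorphic to $\Baire$. Suppose that the following hold.
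\begin{enumerate}[(i)]
\item Between any two nonempty clopen subsets of $Y$ there is a $\sim$-preserving homeomorphism.
\item The relation $\sim$ is the union of the diagonal and the graphs of countably many homeomorphisms, each of which is either between two disjoint clopen sets or between two closed nowhere dense sets.
\end{enumerate}
Then $\sim$ is the orbit equivalence relation of a group generated by two homeomorphisms of $Y$.
\end{proposition}

Condition (i) forces every nonempty open set to contain reals of every degree. To arrange this, we will enlarge each $\Pi^0_1$ class by attaching small copies to it, which we call patches. The danger is that attaching patches could destroy the continuity of the witness maps. We avoid this by choosing each patch so that the first few witness maps are either undefined on it or total on it. In the second case, we promise to treat the patch and its image in exactly the same way for the rest of the construction. Each witness map then splits into two parts. On the late patches and their preimages it is a local homeomorphism because of our promises. What remains is nowhere dense and still carries the jump topology. This will give condition (ii).

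\subsection{Extending homeomorphisms}
\label{sec:extend}

Proposition~\ref{prop:criterion} rests on the following version of the Knaster--Reichbach theorem. We give the proof because we need the extension to respect $\sim$.

\begin{lemma}
\label{lemma:kr}
Assume condition (i) of Proposition~\ref{prop:criterion}. Then every $\sim$-preserving homeomorphism $h\colon A \to A'$ between closed nowhere dense subsets of $Y$ extends to a $\sim$-preserving homeomorphism of $Y$.
\end{lemma}

\begin{proof}
The idea is to cut the complements of $A$ and $A'$ into clopen shells which approach $A$ and $A'$ in the same pattern, and then to match the shells using (i).

We may assume that $A$ is nonempty. Fix a compatible metric on $Y$ and a continuous retraction $r\colon Y \to A$. Choose partitions $\Part_0 = \{A\}, \Part_1, \Part_2, \ldots$ of $A$ into nonempty relatively clopen sets, each refining the last, so that for $n \geq 1$ and $p \in \Part_n$ both $p$ and $h(p)$ have diameter less than $1/n$.

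For $q \in \Part_n$ we define a clopen set $U_{n,q}$ with $U_{n,q} \cap A = q$. Let $U_{0,A} = Y$. Given $U_{n,q}$, choose $z \in U_{n,q} \setminus A$, which is possible because $A$ is nowhere dense. For each $p \in \Part_{n+1}$ with $p \subseteq q$, let $U_{n+1,p}$ be a clopen set such that
\[
p \subseteq U_{n+1,p} \subseteq (U_{n,q} \setminus \{z\}) \cap r^{-1}(p)
\]
and all of whose points are within distance $1/(n+1)$ of $p$. The sets $r^{-1}(p)$ for $p \in \Part_{n+1}$ form a clopen partition of $Y$, so $\bigcup_p U_{n+1,p}$ is clopen. Thus the shell
\[
U^*_{n,q} = U_{n,q} \setminus \bigcup_{p \in \Part_{n+1}} U_{n+1,p}
\]
is clopen, contains $z$, and is disjoint from $A$. A point outside $A$ has positive distance from $A$, so there is a largest $n$ for which it lies in some $U_{n,q}$. Hence the shells partition $Y \setminus A$.

Repeat this construction for $A'$ to get clopen sets $V_{n,q}$ with $V_{n,q} \cap A' = h(q)$, along with their shells $V^*_{n,q}$. Extend $h$ by a $\sim$-preserving homeomorphism from $U^*_{n,q}$ to $V^*_{n,q}$ for each $n$ and $q$. The result is a bijection of $Y$ which is a local homeomorphism outside $A$ and which maps each $U_{n,q}$ onto $V_{n,q}$. These sets have diameter at most $3/n$ when $n \geq 1$. So for $a \in A$, those with $a \in q$ form neighborhood bases at $a$ and at $h(a)$. Therefore the extension is continuous at $a$ and its inverse is continuous at $h(a)$.
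\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Each map in (ii) extends to a $\sim$-preserving homeomorphism of $Y$. For maps between nowhere dense sets this is Lemma~\ref{lemma:kr}. For a map between disjoint clopen sets, use the involution which exchanges the two sets and fixes everything else. So there are homeomorphisms $\gamma_k$, for $k \in \mathbb{Z}$, which generate a group whose orbits are the $\sim$-classes.

A standard trick reduces the number of generators. Partition $Y$ into nonempty clopen sets $Y_k$, for $k \in \mathbb{Z}$, and choose $\sim$-preserving homeomorphisms $\phi_k\colon Y \to Y_k$. Define homeomorphisms $\alpha$ and $\beta$ by
\[
\alpha(\phi_k(x)) = \phi_{k+1}(x) \qquad\text{and}\qquad \beta(\phi_k(x)) = \phi_k(\gamma_k(x)).
\]
Then $\phi_k(x)$ and $\phi_l(y)$ are in the same orbit of $\langle \alpha, \beta\rangle$ if and only if $x \sim y$, which holds if and only if $\phi_k(x) \sim \phi_l(y)$.
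\end{proof}

\subsection{Shrinking embeddings}

To \term{shrink} an embedding $f$ means to replace it with $fg$ for some embedding $g$. Each of the conclusions below remains true after further shrinking, so finitely many of them can be achieved at once.

\begin{lemma}[Shrinking lemma]
\label{lemma:shrink}
Let $f$ and $f'$ be embeddings.
\begin{enumerate}[(1)]
\item If $D$ is a $\Pi^0_2$ set, then there is an embedding $g$ such that $\ran(fg)$ is either contained in $D$ or disjoint from $D$.
\item If $\Cantor$ is covered by countably many $F_\sigma$ sets, then there is an embedding $g$ such that $\ran(fg)$ is contained in one of them.
\item There is an embedding $g$ such that $fg$ and $f'g$ are either equal or have disjoint ranges.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $f^{-1}(D) = \bigcap_n O_n$, where the sets $O_n$ are uniformly $\Sigma^0_1$. If some $O_n$ is disjoint from a cylinder $[u]$, let $g(x) = u\concat x$. Otherwise every $O_n$ is dense. In that case we can computably search for strings $u_w$, for $w \in 2^{<\omega}$, such that $[u_w] \subseteq O_{|w|}$ and $u_{w\concat i}$ extends $u_w\concat i$. Let $g(x) = \bigcup_n u_{x\uh n}$.

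For (2), the Baire category theorem implies that the preimage under $f$ of one of the sets contains a cylinder $[u]$. For (3), either $f = f'$ and there is nothing to do, or $f$ and $f'$ differ at some point and hence send some cylinder $[u]$ to disjoint sets. In both parts we can take $g(x) = u\concat x$.
\end{proof}

\section{Towers}
\label{sec:towers}

In this section we set up the bookkeeping for the promises described above and carry out one stage of the construction.

\subsection{Towers and systems}

A tower is a finite collection of sets which we have promised to treat identically.

\begin{definition}
A \term{base} is a nonempty set $B \subseteq \Cantor$ whose complement is a union of finitely many (possibly zero) pairwise disjoint copies. A \term{tower} is a pair $(B,E)$, where $B$ is a base and $E$ is a nonempty finite set of embeddings such that the sets $e(B)$, for $e \in E$, are pairwise disjoint. We use the following terms.
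\begin{itemize}
\item The \term{height} of the tower is $|E|$. The tower is \term{full} if $B = \Cantor$.
\item Its \term{cells} are the sets $e(B)$, for $e \in E$.
\item Its \term{fibers} are the finite sets $\{e(b) \mid e \in E\}$, for $b \in B$.
\item Its \term{transitions} are the maps $e'e^{-1}\colon e(B) \to e'(B)$, for $e, e' \in E$.
\end{itemize}
\end{definition}

A base is open, so every cell is a union of $\Pi^0_1$ classes and in particular is $F_\sigma$. Any two reals in the same fiber are truth-table equivalent.

\begin{definition}
A \term{system} is a countable collection of towers such that every real lies in a cell of exactly one of them. A system $\Sys'$ \term{extends} a system $\Sys$ if every transition of $\Sys$ is a union of transitions of $\Sys'$.
\end{definition}

Extension is transitive. If $\Sys'$ extends $\Sys$, then every cell of $\Sys$ is a union of cells of $\Sys'$ and every fiber of $\Sys'$ is a union of fibers of $\Sys$. We will extend systems by means of three operations.
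\begin{itemize}
\item \textbf{Cutting.} Given a tower $(B,E)$ and an embedding $f$ with $\ran(f) \subseteq B$, replace the tower with $(\Cantor, Ef)$ and $(B \setminus \ran(f), E)$. The second is omitted if $B = \ran(f)$.
\item \textbf{Splitting.} Given a full tower $(\Cantor,E)$ and finitely or infinitely many embeddings $g_k$ whose ranges partition $\Cantor$, replace the tower with the towers $(\Cantor, Eg_k)$.
\item \textbf{Merging.} Replace finitely many towers $(B,E_1), \ldots, (B,E_m)$ which have the same base with the tower $(B, E_1 \cup \cdots \cup E_m)$.
\end{itemize}
Cutting and splitting do not change the fibers. A fiber of a merged tower is the union of one fiber from each of the towers that were merged.

It is important that towers have finite height, since Lemma~\ref{lemma:shrink} can only meet finitely many demands at a time. But finite height creates a problem of its own. Transitions preserve the number of points that a set has in each fiber, which makes it hard to use them to map the whole space onto a small clopen set. To get around this, we will arrange for $\Cantor$ to be covered by sets whose densities have an arbitrarily small sum. For this purpose we keep an infinite supply of unused towers.

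\begin{definition}
A \term{reserve} for a system is a sequence $T_0, T_1, \ldots$ of distinct full towers of the system, all of the same height, which includes all but finitely many of its towers. The other towers are \term{active}. The \term{rank} of a real is $0$ if it lies in an active tower and $k+1$ if it lies in $T_k$.
\end{definition}

\subsection{One stage of the construction}

In the next lemma, the sets $N_e$ are the patches which will be attached at the points $e(b)$, and $W$ is a set of small density.

\begin{lemma}
\label{lemma:stage}
Let $\Sys$ be a system with a reserve, let $(B,E)$ be one of its towers, let $b \in B$ and let $s \in \omega$. Then there are an embedding $f$ with $\ran(f) \subseteq B$, a union $W$ of cells of $\Sys$, and a system $\Sys'$ with a reserve which extends $\Sys$, such that the following hold. Here $N_e$ denotes $\ran(ef)$, for $e \in E$.
\begin{enumerate}[(a)]
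\item Every element of $N_e$ agrees with $e(b)$ on the first $s$ bits.
\item For each $n \leq s$, the set $N_e$ is either disjoint from $\dom(h_n)$ or contained in it. In the second case, $x$ and $h_n(x)$ are in the same fiber of $\Sys'$ for every $x \in N_e$.
\item $N_e$ is a union of infinitely many cells of $\Sys'$, and there is some $\delta > 0$ such that $N_e$ has density at least $\delta$ in every fiber of $\Sys'$.
\item $W$ has density at most $2^{-s}$ in every fiber of $\Sys'$, and every real outside $W$ has strictly smaller rank in $\Sys'$ than in $\Sys$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are three steps. We first put the sets $N_e$ and their images under $h_0, \ldots, h_s$ into a single tower. We then spread this tower thinly over the reserve. Finally, we use the first tower of the resulting reserve to dilute all the other towers. Let $\epsilon = 2^{-s-1}$.

\medskip\noindent\textbf{Step 1: choosing the patches.}
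Begin with $f(x) = (b\uh m)\concat x$, where $m$ is so large that $\ran(f) \subseteq B$ and (a) holds. Both properties survive shrinking. By Lemma~\ref{lemma:shrink}(1), shrink $f$ so that for all $e \in E$ and $n \leq s$, the range of $ef$ is either disjoint from $\dom(h_n)$ or contained in it.

Consider a pair $(e,n)$ of the second kind. Then $h_nef$ is an embedding. By Lemma~\ref{lemma:shrink}(2), we can shrink $f$ so that for every such pair, the range of $h_nef$ lies in a single cell $e'(B')$ of a tower $(B',E')$ of $\Sys$. This means that
\[
h_nef = e'f'
\]
for an embedding $f'$ with range in $B'$. Let $I$ consist of all the pairs $((B',E'), f')$ obtained in this way, together with $((B,E),f)$. Shrinking $f$ by an embedding $g$ shrinks every $f'$ by the same $g$. So by Lemma~\ref{lemma:shrink}(3), we may assume that any two embeddings appearing in $I$ are either equal or have disjoint ranges. This completes the choice of $f$. We regard $I$ as a finite set, so that repeated pairs are counted once.

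Let $W$ be the union of the cells of the active towers and of the towers appearing in $I$. Remove the latter from the reserve. For each $((B',E'),f') \in I$, cut the tower $(B',E')$ along $f'$. Different cuts in the same tower have disjoint ranges, so they can be made one after another. Merge the resulting full towers $(\Cantor, E'f')$ into a single tower $(\Cantor, G)$.

The cells of $(\Cantor,G)$ are contained in $W$ and include all the sets $N_e$. For each pair $(e,n)$ of the second kind, both $ef$ and $h_nef$ belong to $G$. Hence (b) holds in the current system and in every extension of it.

\medskip\noindent\textbf{Step 2: spreading the patches over the reserve.}
The towers which remain in the reserve are disjoint from $W$ and have a common height $H$. Choose $M$ such that $|G| \leq \epsilon MH$, and group these towers into consecutive blocks of length $M$. Split $(\Cantor,G)$ into infinitely many towers and merge the $k^\text{th}$ of them with the $k^\text{th}$ block. This produces full towers $L_0, L_1, \ldots$, all of height $H' = MH + |G|$.

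Each $N_e$ is now a union of infinitely many cells. Every fiber of every $L_k$ contains exactly one point of $N_e$. It also contains exactly $|G|$ points of $W$, so $W$ has density at most $\epsilon$ in it.

\medskip\noindent\textbf{Step 3: diluting the other towers.}
Apart from the towers $L_k$, the current system has only finitely many towers, say $(B_i,E_i)$ for $i < r$. Choose $l \geq 1$ such that $|E_i| \leq \epsilon lH'$ for all $i < r$. Split $L_0$ into $rl+1$ full towers and assign $l$ of them to each $i$, leaving one unassigned.

Fix $i < r$. The complement of $B_i$ is a finite disjoint union of copies. By cutting these copies out of each of the $l$ towers assigned to $i$, we obtain $l$ towers with base $B_i$, along with finitely many full towers. Merge these $l$ towers with $(B_i,E_i)$. Let $\Sys'$ be the system obtained by doing this for every $i$, with reserve $L_1, L_2, \ldots$.

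\medskip\noindent\textbf{Verifying (c) and (d).}
Let $Z$ be a fiber of $\Sys'$. If $Z$ is a fiber of some $L_k$, then $N_e$ has density $1/H'$ in $Z$ and $W$ has density at most $\epsilon$. Otherwise $Z$ is the union of $l$ fibers of $L_0$ and one fiber of some $(B_i,E_i)$. In that case,
\[
lH' \leq |Z| \leq 2lH', \qquad |Z \cap N_e| \geq l, \qquad |Z \cap W| \leq \epsilon lH' + |E_i| \leq 2\epsilon lH'.
\]
So (c) holds with $\delta = 1/(2H')$, and $W$ has density at most $2\epsilon = 2^{-s}$ in every fiber.

Finally, suppose $x \notin W$ and let $k+1$ be its rank in $\Sys$. In step 2, the tower containing $x$ was merged into $L_j$ for some $j \leq k$. The rank of $x$ in $\Sys'$ is then $j$, which is less than $k+1$.
\end{proof}

\section{A Baire Class 1 Realization of Turing Equivalence}
\label{sec:main}

We now iterate Lemma~\ref{lemma:stage}, define the topology $\tau$, and check the two conditions of Proposition~\ref{prop:criterion}.

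\subsection{The topology}

Fix a sequence of reals $y_0, y_1, \ldots$ such that every nonempty $\Pi^0_1$ class contains $y_s$ for infinitely many $s$. Take embeddings $g_0, g_1, \ldots$ whose ranges partition $\Cantor$, and let $\Sys_0$ consist of the towers $(\Cantor, \{g_k\})$, all of them in the reserve.

Given $\Sys_s$, let $(B,E)$ be its tower which contains $y_s$, and let $b \in B$ be such that $y_s = e(b)$ for some $e \in E$. Apply Lemma~\ref{lemma:stage} to $\Sys_s$, $(B,E)$, $b$ and $s$, and call the resulting system and set $\Sys_{s+1}$ and $W_s$. The sets $N_e$ are the \term{patches of stage $s$}, and $e(b)$ is the \term{anchor} of $N_e$. There are finitely many patches of each stage, and $y_s$ is the anchor of one of stage $s$. A patch of stage $s$ lies in the same cell of $\Sys_s$ as its anchor, though it need not contain its anchor.

\begin{definition}
For a $\Pi^0_1$ class $P$ and $t \in \omega$, let $P^{[t]}$ be the union of $P$ and all patches of stage at least $t$ whose anchors are in $P$. Let $\tau$ be the topology generated by the sets $P^{[t]}$.
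\end{definition}

\begin{lemma}
\label{lemma:topology}
The topology $\tau$ has the following properties.
\begin{enumerate}[(1)]
\item Each $P^{[t]}$ is closed in the usual topology. Also, $\tau$ contains the usual topology and is contained in $\sigma$.
\item For each $s$, every union of cells of $\Sys_s$ is $\tau$-clopen.
\item For each $x$, the sets $P^{[t]}$ with $x \in P$ form a neighborhood base at $x$.
\item Every nonempty $\tau$-open set contains patches of arbitrarily late stages.
\item $(\Cantor,\tau)$ is homeomorphic to $\Baire$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x \notin P^{[t]}$ and choose $n$ so that $[x\uh n]$ is disjoint from $P$. By Lemma~\ref{lemma:stage}(a), this cylinder is also disjoint from every patch of stage at least $n$ whose anchor is in $P$. There are only finitely many patches of earlier stages and each is closed. So $x$ has a neighborhood in the usual topology which is disjoint from $P^{[t]}$.

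Lemma~\ref{lemma:stage}(a) also gives $[u]^{[t]} = [u]$ for $t \geq |u|$, so cylinders are $\tau$-open. Since patches are $\Pi^0_1$ classes, every $P^{[t]}$ is $\sigma$-open.

(2) Let $C$ be a cell of $\Sys_s$. A patch of stage at least $s$ lies in the same cell of $\Sys_s$ as its anchor. Therefore
\begin{equation}
\label{eq:cell}
P \subseteq C \text{ and } t \geq s \implies P^{[t]} \subseteq C.
\end{equation}
Since $C$ is a union of $\Pi^0_1$ classes, it is $\tau$-open. The cells partition $\Cantor$, so any union of them is $\tau$-clopen.

(3) We have $(P \cap Q)^{[\max(t,t')]} \subseteq P^{[t]} \cap Q^{[t']}$. So it is enough to show that if $x \in Q^{[t']}$, then $P^{[t]} \subseteq Q^{[t']}$ for some $t$ and some $P$ containing $x$. This is trivial if $x \in Q$. Otherwise $x$ lies in a patch contained in $Q^{[t']}$, of stage $s$ say. By Lemma~\ref{lemma:stage}(c), the cell of $\Sys_{s+1}$ containing $x$ is contained in this patch. Now apply \eqref{eq:cell} to that cell.

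(4) This follows from (3) and the choice of the sequence $y_s$.

(5) By (1), $\tau$ is generated by the usual topology and countably many closed sets, so it is Polish. The sets $P^{[t]}$ are $\tau$-clopen, so it is zero-dimensional. By (2) and Lemma~\ref{lemma:stage}(c), a patch is $\tau$-closed and is a disjoint union of infinitely many nonempty $\tau$-open sets. Hence no $\tau$-compact set contains a patch. By (4), $\tau$-compact sets have empty interior, and the Alexandrov--Urysohn theorem applies.
\end{proof}

The next two lemmas provide the two kinds of maps in condition (ii) of Proposition~\ref{prop:criterion}.

\begin{lemma}
\label{lemma:transition}
Every transition of every $\Sys_s$ is a $\tau$-homeomorphism.
\end{lemma}

\begin{proof}
Let $\theta\colon C \to C'$ be a transition of $\Sys_s$. Consider a patch of stage $s' \geq s$ whose anchor is in $C$. In the notation of that stage, the patch is $\ran(ef)$, its anchor is $e(b)$, and both lie in the cell $e(B)$. Since $\Sys_{s'}$ extends $\Sys_s$, the map $\theta$ agrees on $e(B)$ with $e'e^{-1}$ for some $e' \in E$. So it sends the patch to the patch $\ran(e'f)$ of the same stage, and sends the anchor of the first to the anchor of the second. The same is true of $\theta^{-1}$.

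It follows that for every $\Pi^0_1$ class $P \subseteq C$ and every $t \geq s$,
\[
\theta(P^{[t]}) = \theta(P)^{[t]},
\]
where $\theta(P)$ is again a $\Pi^0_1$ class. By Lemma~\ref{lemma:topology}(3) and \eqref{eq:cell}, these sets $P^{[t]}$ form a base for $\tau$ on $C$. So $\theta$ is an open map, and by symmetry so is its inverse.
\end{proof}

\begin{lemma}
\label{lemma:thin}
Suppose $A$ is $\sigma$-closed and is disjoint from all patches of stage at least $t$. Then $A$ is $\tau$-closed and $\tau$-nowhere dense, and $\tau$ and $\sigma$ induce the same topology on $A$.
\end{lemma}

\begin{proof}
For every $\Pi^0_1$ class $P$ we have $P^{[t]} \cap A = P \cap A$. Together with $\tau \subseteq \sigma$, this shows that the two topologies agree on $A$. If $x \notin A$, then some $\Pi^0_1$ class $P$ contains $x$ and is disjoint from $A$, and then $P^{[t]}$ is also disjoint from $A$. So $A$ is $\tau$-closed. It has empty interior by Lemma~\ref{lemma:topology}(4).
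\end{proof}

\subsection{All clopen sets look alike}

We turn to condition (i). In this subsection, all topological terms refer to $\tau$. Write $x \mathrel{R} y$ if $x$ and $y$ are in the same fiber of some $\Sys_s$. This is an equivalence relation which is contained in truth-table equivalence.

For $A \subseteq \Cantor$, define
\[
d^+(A) = \lim_{s \to \infty} \sup_Z \frac{|A \cap Z|}{|Z|}
\qquad\text{and}\qquad
d^-(A) = \lim_{s \to \infty} \inf_Z \frac{|A \cap Z|}{|Z|},
\]
where $Z$ ranges over the fibers of $\Sys_s$. Each fiber of $\Sys_{s+1}$ is a disjoint union of fibers of $\Sys_s$, so the suprema are nonincreasing and the infima are nondecreasing. It is immediate that
\[
d^+(A \cup A') \leq d^+(A) + d^+(A') \qquad\text{and}\qquad d^-(V \setminus A) \geq d^-(V) - d^+(A).
\]

The construction gives us two facts about these densities. First, every nonempty open set $V$ contains a patch, so $d^-(V) > 0$ by Lemma~\ref{lemma:stage}(c). Second, by Lemma~\ref{lemma:stage}(d), the clopen sets $W_s$ satisfy $d^+(W_s) \leq 2^{-s}$ and every real belongs to infinitely many of them. Indeed, the ranks of a real which belonged to only finitely many would eventually form an infinite decreasing sequence of natural numbers.

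\begin{definition}
A \term{matching} is a homeomorphism $\phi$ between two clopen sets such that, for some $s$, every $x \in \dom(\phi)$ is in the same fiber of $\Sys_s$ as $\phi(x)$.
\end{definition}

The domain and range of a matching have the same value of $d^+$. The union of two matchings with disjoint domains and disjoint ranges is a matching.

\begin{lemma}
\label{lemma:compare}
If $A$ and $V$ are clopen and $d^+(A) < d^-(V)$, then there is a matching from $A$ onto a subset of $V$.
\end{lemma}

\begin{proof}
Choose $s$ so that every fiber of $\Sys_s$ has at least as many points in $V$ as in $A$. For each tower $(B,E)$ of $\Sys_s$, fix a linear order on $E$. This orders each of its fibers. Let $\phi$ send the $i^\text{th}$ point of $A$ in each fiber to the $i^\text{th}$ point of $V$ in that fiber.

Let $x$ range over a single cell. By Lemma~\ref{lemma:transition}, the finite pattern which records which points of the fiber of $x$ lie in $A$ and which lie in $V$ is a locally constant function of $x$. This pattern determines whether $x \in \ran(\phi)$, so the range is clopen. For $x \in A$, it also determines which transition $\phi$ applies to $x$. So $\phi$ is an injection which locally agrees with a transition, and hence is a homeomorphism onto its range.
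\end{proof}

\begin{proposition}
\label{prop:homogeneous}
Between any two nonempty clopen sets there is an $R$-preserving homeomorphism.
\end{proposition}

\begin{proof}
Call the two sets $U$ and $V$. We use a back-and-forth argument in which so little is matched at each step that neither side ever runs out of room. Let $\delta = \min(d^-(U), d^-(V))$ and choose $t$ such that
\[
2\sum_{s \geq t} 2^{-s} < \delta.
\]
We build an increasing sequence of matchings from subsets of $U$ to subsets of $V$, beginning with the empty one. For each $s \geq t$ in turn, we make two extensions. The first adds the unmatched part of $U \cap W_s$ to the domain, and the second adds the unmatched part of $V \cap W_s$ to the range. Each of them increases $d^+$ of the domain and of the range by at most $2^{-s}$.

To see that the first extension is possible, let $\phi$ be the current matching and let $A = (U \cap W_s) \setminus \dom(\phi)$. By the choice of $t$, we have $d^+(\ran(\phi)) + 2^{-s} < \delta$. Hence
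\[
d^+(A) \leq 2^{-s} < \delta - d^+(\ran(\phi)) \leq d^-(V \setminus \ran(\phi)),
\]
and Lemma~\ref{lemma:compare} applies. The second extension is symmetric.

The sets $W_s$ for $s \geq t$ cover $\Cantor$, so the union of these matchings is an $R$-preserving bijection from $U$ to $V$. It is a union of homeomorphisms between open sets, so it is a homeomorphism.
\end{proof}

\subsection{Proof of the main theorem}

It remains to decompose the witness maps.

\begin{lemma}
\label{lemma:decompose}
For every $n$ there is a set $A_n \subseteq \dom(h_n)$ with the following properties.
\begin{enumerate}[(1)]
\item $h_n \uh A_n$ is a $\tau$-homeomorphism between two $\tau$-closed, $\tau$-nowhere dense sets.
\item If $x \in \dom(h_n) \setminus A_n$, then $x \mathrel{R} h_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_m$ be the inverse of $h_n$ and let $O$ be the union of all patches of stage at least $\max(n,m)$. Define
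\[
A_n = \{x \in \dom(h_n) \mid x \notin O \text{ and } h_n(x) \notin O\}.
\]
The set $O$ is $\sigma$-open and $h_n$ is a $\sigma$-homeomorphism between $\sigma$-closed sets. So both $A_n$ and $h_n(A_n)$ are $\sigma$-closed and disjoint from $O$. Applying Lemma~\ref{lemma:thin} to each of them gives (1).

For (2), suppose $x \in \dom(h_n) \setminus A_n$. If $x \in O$, then $x \mathrel{R} h_n(x)$ by Lemma~\ref{lemma:stage}(b). Otherwise $h_n(x) \in O$, and the same conclusion follows from Lemma~\ref{lemma:stage}(b) applied to $h_m$ and the point $h_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) of the theorem are contained in Lemma~\ref{lemma:topology}. For part (3), we apply Proposition~\ref{prop:criterion} to Turing equivalence on $(\Cantor,\tau)$. Condition (i) follows from Proposition~\ref{prop:homogeneous}.

By Lemma~\ref{lemma:decompose}, Turing equivalence is the union of $R$ and the graphs of the maps $h_n \uh A_n$, which are homeomorphisms between closed nowhere dense sets. The relation $R$ is the union of the diagonal and the graphs of the countably many transitions between distinct cells. These are homeomorphisms between disjoint clopen sets by Lemmas~\ref{lemma:topology}(2) and~\ref{lemma:transition}. Thus condition (ii) holds as well.
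\end{proof}

Every nonempty $\tau$-open set contains a copy, and a copy meets every Turing degree. So the action we have constructed is minimal: all of its orbits are dense.

\section{Generalizations and Refinements}
\label{sec:gen}

\subsection{Other reducibilities}

The only maps that we added to the witness maps were built from transitions, and transitions preserve truth-table degrees. As a result, one topology works for several equivalence relations at once.

\begin{theorem}
Let $\sim$ be an equivalence relation on $\Cantor$ which contains truth-table equivalence and is a union of graphs of witness maps. Then $\sim$ is the orbit equivalence relation of a group generated by two $\tau$-homeomorphisms. In particular, this holds for truth-table equivalence and weak truth-table equivalence.
\end{theorem}

\begin{proof}
Since $R$ is contained in $\sim$, condition (i) of Proposition~\ref{prop:criterion} follows from Proposition~\ref{prop:homogeneous}. Condition (ii) follows as before, using only those $h_n$ whose graphs are contained in $\sim$.

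Truth-table equivalence is the union of the graphs of the witness maps given by pairs of total functionals. Weak truth-table equivalence is the union of the graphs of those given by pairs of functionals whose use is bounded, on all oracles, by a computable function.
\end{proof}

\subsection{The Turing degree of the isomorphism}
\label{sec:degree}

Let $F$ be the isomorphism from Corollary~\ref{cor:iso}. Theorem~\ref{thm:lower} says that $F(x)$ cannot be computable from $x$ on a cone. We finish by showing that our $F$ uses exactly one jump.

\begin{proposition}
There is a real $a$ such that $F(x) \leq_T x' \oplus a$ for all $x$, and $F(x) \oplus a \equiv_T x'$ for all $x \geq_T a$.
\end{proposition}

\begin{proof}
We will take $a$ to compute $0'$ and several other fixed reals. Since $\tau \subseteq \sigma$, the map $F$ is $\sigma$-continuous. Let $a$ compute the set of pairs $(i,u)$ such that $F$ maps the $i^\text{th}$ $\Pi^0_1$ class into the set of extensions of the string $u \in \omega^{<\omega}$. The jump of $x$ decides which $\Pi^0_1$ classes contain $x$, so $F(x) \leq_T x' \oplus a$.

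For the converse, we find a $\Pi^0_1$ class on which the patches have no effect. Let $Q$ be a nonempty $\Pi^0_1$ class with no computable elements and let
\[
P = \{v \oplus w \mid v \in Q \text{ and } w \in \Cantor\}.
\]
Then $P$ has no computable elements. Since the leftmost element of $Q$ is computable from $0'$, the class $P$ meets every degree above $0'$. The identity function on $P$ is a witness map, say $h_n$. A patch has computable elements and so cannot be contained in $P$. By Lemma~\ref{lemma:stage}(b), $P$ is therefore disjoint from all patches of stage at least $n$, and by Lemma~\ref{lemma:thin}, $\tau$ and $\sigma$ agree on $P$.

Each bit of $y'$ is a $\sigma$-continuous function of $y$, so the map $F(y) \mapsto y'$ is continuous on $F(P)$. Let $a$ compute this map, as well as the two generators of the action on $\Baire$ and their inverses. Now suppose $x \geq_T a$ and choose $y \in P$ with $y \equiv_T x$. Then $F(x)$ and $F(y)$ are in the same orbit, so
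\[
F(x) \oplus a \equiv_T F(y) \oplus a \geq_T y' \equiv_T x'. \qedhere
\]
\end{proof}

\section{Questions}

Our construction makes noneffective choices, for example when it decides between the two cases of Lemma~\ref{lemma:shrink}(1). We do not know whether the resulting oracle can be eliminated.

\begin{question}
Is there an isomorphism $F$ from Turing equivalence to the orbit equivalence relation of a computable group action on $\Baire$ such that $F(x)$ is uniformly computable from $x'$?
\end{question}

\noindent An equivalence relation which has a Baire class 1 isomorphism to a continuous action of a countable group must be $\mathbf{\Sigma}^0_3$. Our proof uses more than this, since it relies on each copy of Cantor space meeting every equivalence class.

\begin{question}
Which $\mathbf{\Sigma}^0_3$ countable equivalence relations on $\Cantor$ have a Baire class 1 isomorphism to the orbit equivalence relation of a continuous action on $\Baire$? In particular, does enumeration equivalence have one?
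\end{question}

\end{document}
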